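# A direct proof of McDonald's theorem on the relative Frobenius

Claude

*Autonomous unpublished manuscript*

**Abstract.** McDonald compared the growth of the Betti numbers of the relative Frobenius of a local homomorphism of finite flat dimension with that of the Frobenius on its derived fibers. We give a short proof in full generality. One base change isomorphism expresses the Betti numbers on the fiber as dimensions of ordinary Tor modules, and two short exact sequences finish the comparison. The proof uses neither iterates of Frobenius nor the extremality of Frobenius pushforwards. It yields sharp coefficientwise bounds, and an exact formula when the field extension is large enough.

## 1. Introduction

All rings are commutative of prime characteristic $p$. We write $F_*C$ for a ring $C$ regarded as a $C$-algebra through the Frobenius map. For simplicial rings this is done degreewise.

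Throughout, $\varphi\colon R\to S$ is a local homomorphism of finite flat dimension between $F$-finite noetherian local rings. Let $k$ be the residue field of $R$, and let $k'$ be any finite purely inseparable extension of $k$. Put
$$
A=S\otimes_R F_*R,\qquad B=S\otimes_R^{\mathbf L}k'.
$$
Thus $A$ is an ordinary ring and $B$ is a simplicial ring. The *relative Frobenius* $A\to F_*S$ sends $s\otimes c$ to $s^p\varphi(c)$.

The rings $A$ and $\pi_0B=S\otimes_Rk'$ are nonzero and finite over $S$, and each of their elements has a $p^e$-th power in the image of $S$ for some $e$. Hence they are noetherian and local. Let $k_A$ and $k_B$ be their residue fields. Since $S$ is $F$-finite, $F_*S$ is a finite $A$-module.

The Poincaré series to be compared are
$$
a(t)=\sum_{n\ge0}\dim_{k_A}\operatorname{Tor}^A_n(k_A,F_*S)\,t^n,
\qquad
b(t)=\sum_{n\ge0}\dim_{k_B}\pi_n(k_B\otimes^{\mathbf L}_BF_*B)\,t^n .
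$$
The *curvatures* $\operatorname{curv}_A(F_*S)$ and $\operatorname{curv}_B(F_*B)$ are the reciprocals of their radii of convergence.

**Theorem A** (McDonald [7, Theorems 1.1 and 3.1]). *One has*
$$
\operatorname{curv}_B(F_*B)\le \operatorname{curv}_A(F_*S)\le\max\{\operatorname{curv}_B(F_*B),1\}.
$$

### Previous proofs

McDonald chooses $e$ with $k'\subseteq k^{1/p^e}$ and compares the $e$-th iterates of the two Frobenius maps, using change-of-rings spectral sequences. He must then return from $e$ to $1$.

For that step he proves that Frobenius pushforwards over a simplicial local ring have the same curvature as the residue field [7, Lemma 2.12]. This extends the extremality theorem of Avramov, Hochster, Iyengar and Yao [1]. It rests on a simplicial version [7, Proposition 2.11] of a theorem of Ballard, Iyengar, Lank, Mukhopadhyay and Pollitz [2]. That version is proved with Cohen presentations, simplicial Koszul complexes, Postnikov truncations and Quillen's connectivity theorem for powers of an ideal.

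Judd [4, Theorem 4.1] proves bounds with coefficients in a complex, and analogues for Bass numbers, when $\varphi$ is finite and flat and $k$ is perfect. Together with the extremality theorem of [1], these recover Theorem A in that case. For maps of finite flat dimension, [4, Remark 4.2] refers to the ingredients in [7]. I know of no earlier proof of the full statement other than McDonald's.

### What is new

We prove the following stronger statement directly. Write $\preceq$ for coefficientwise inequality of power series, and define $r$ by $[k:k^p]=p^r$.

**Theorem B.** *One has*
$$
\frac{b(t)}{p^r}\ \preceq\ a(t)\ \preceq\ \frac{b(t)}{(1-t)^r}.
$$
*If $k'\supseteq k^{1/p}$, then $b(t)=p^r a(t)$.*

Theorem A follows at once, because the series $(1-t)^{-r}$ converges for $|t|<1$.

We keep McDonald's starting observation: up to a field extension, the Frobenius of the fiber is a base change of the relative Frobenius. We take this base change along $R\to k'$ instead of $R\to k$. The field extension that appears is then $k'\to F_*k'$, and no iterate of Frobenius occurs, however large $k'$ is. This leads to the formula in Proposition 1, after which only ordinary modules are involved. The extremality theorem and all the machinery behind it are no longer needed.

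## 2. Standard facts

We use two foundational facts about simplicial rings, from Quillen [9, Chapter II, §4, and §6, Theorem 6 and its Corollary].

**(F1)** Every map $C\to D$ of simplicial rings factors as $C\to C'\to D$, where $C'\to D$ is a weak equivalence and each $C'_n$ is a polynomial ring over $C_n$. We call $C'$ a *polynomial resolution* of $D$ over $C$.

**(F2)** Let $X,Y$ be simplicial modules over a simplicial ring $C$. The groups $\pi_*(X\otimes^{\mathbf L}_CY)$ are invariant under weak equivalences of the triple $(C,X,Y)$. If $X$ or $Y$ is degreewise flat over $C$, they are the homotopy groups of the degreewise tensor product $X\otimes_CY$. If $C,X,Y$ have homotopy only in degree zero, they are naturally isomorphic to $\operatorname{Tor}_*^{\pi_0C}(\pi_0X,\pi_0Y)$.

Frobenius commutes with every ring map. So by (F2), the series $b(t)$ can be computed from any simplicial model of $B$.

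Finite flat dimension enters only through the following fact, which is also used in [7].

**(F3)** If $M$ is an $R$-module of finite flat dimension, then $\operatorname{Tor}_i^R(M,F_*R)=0$ for all $i>0$.

This is due to Peskine and Szpiro [8] for finite modules, and to Marley and Webb [5] in general. A short proof is included in the appendix.

## 3. Proof of Theorem B

Let $\Omega$ be an algebraic closure of $k_B$. It receives compatible maps from $S$ and $k'$. Set
$$
E=\Omega\otimes_{k'}F_*k'.
$$
The maps $S\to\Omega$ and $F_*R\to F_*k'$ make $E$ an algebra over $A=S\otimes_RF_*R$.

### Step 1. Base change

**Proposition 1.** *For every $n$ there is an isomorphism of $\Omega$-vector spaces*
$$
\pi_n(\Omega\otimes_B^{\mathbf L}F_*B)\cong\operatorname{Tor}_n^A(E,F_*S).
$$

*Proof.* Choose a polynomial resolution $P$ of $S$ over $R$, and use the model $B=P\otimes_Rk'$. Choose a polynomial resolution $L$ of $\Omega$ over $B$. Put
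$$
\widetilde A=P\otimes_RF_*R,\qquad \widetilde E=L\otimes_{k'}F_*k'.
$$
The relative Frobenius of $R\to P$ makes $F_*P$ an $\widetilde A$-algebra.

We have $B\otimes_{k'}F_*k'=P\otimes_RF_*k'=F_*k'\otimes_{F_*R}\widetilde A$. Therefore
$$
(B\otimes_{k'}F_*k')\otimes_{\widetilde A}F_*P\ \cong\ F_*k'\otimes_{F_*R}F_*P\ =\ F_*B .
$$
The resulting map $B\to F_*B$ raises the elements of $P$ and of $k'$ to their $p$-th powers, so it is the Frobenius of $B$. Applying $L\otimes_B-$ gives
$$
\widetilde E\otimes_{\widetilde A}F_*P\ \cong\ L\otimes_BF_*B. \tag{1}
$$

Both sides of (1) compute derived tensor products, by (F2). On the right, $L$ is degreewise free over $B$. On the left, $F_*P$ is degreewise free over $\widetilde A$: if $P_n=R[X]$, then the monomials in $X$ with all exponents less than $p$ form a basis.

The homotopy groups of the right side are thus $\pi_*(\Omega\otimes_B^{\mathbf L}F_*B)$. The three objects $\widetilde A$, $\widetilde E$ and $F_*P$ on the left have homotopy only in degree zero, where it is $A$, $E$ and $F_*S$ respectively. For $\widetilde A$ this is (F3), and for $\widetilde E$ it holds because $k'$ is a field. By (F2), the homotopy groups of the left side are $\operatorname{Tor}_*^A(E,F_*S)$.

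By naturality, these identifications commute with multiplication by elements of $L_0$. Since $L_0$ maps onto $\Omega$, they are $\Omega$-linear. ∎

Polynomial resolutions are a standard way to compute base changes of the relative Frobenius; see, for example, McCormick [6, §§4–5].

### Step 2. Counting dimensions

Since $[k':k]=[k'^p:k^p]$ is finite, we have $[k':k'^p]=[k:k^p]=p^r$. A $p$-basis $c_1,\dots,c_r$ of $k'$ gives an isomorphism of $k'$-algebras
$$
F_*k'\cong k'[y_1,\dots,y_r]/(y_1^p-c_1,\dots,y_r^p-c_r).
$$
Setting $x_i=y_i-c_i^{1/p}$ in $E$, we obtain
$$
E\cong\Omega[x_1,\dots,x_r]/(x_1^p,\dots,x_r^p). \tag{2}
$$

For a finite $E$-module $N$, put
$$
T_N=\sum_{n\ge0}\dim_\Omega\operatorname{Tor}_n^A(N,F_*S)\,t^n .
$$
The coefficients are finite, because $F_*S$ has a resolution by finite free $A$-modules.

Regard $\Omega$ as the residue field of $E$. The kernel of $A\to E\to\Omega$ is a prime lying over the maximal ideal of $S$, so it is the maximal ideal of $A$. Thus $\Omega$ is an extension field of both $k_A$ and $k_B$. Extending scalars preserves dimensions, so this observation and Proposition 1 give
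$$
a(t)=T_\Omega,\qquad b(t)=T_E .
$$

For an exact sequence $0\to N'\to N\to N''\to0$ of finite $E$-modules, the long exact sequence of Tor gives
$$
T_N\preceq T_{N'}+T_{N''},\qquad T_{N''}\preceq T_N+t\,T_{N'} . \tag{3}
$$

*The lower bound.* By (2), $E$ has a composition series with $p^r$ factors, each isomorphic to $\Omega$. The first inequality in (3) gives $T_E\preceq p^r\,T_\Omega$.

*The upper bound.* Fix $i$ with $1\le i\le r$. Put $N=E/(x_1,\dots,x_{i-1})$, $x=x_i$ and $\overline N=N/xN$. By (2), the sequences
$$
0\to xN\to N\to\overline N\to0,
\qquad
0\to\overline N\xrightarrow{\,x^{p-1}\,}N\xrightarrow{\,x\,}xN\to0
$$
are exact. Applying the second inequality in (3) to each gives
$$
T_{\overline N}\ \preceq\ T_N+t\,T_{xN}\ \preceq\ (1+t)\,T_N+t^2\,T_{\overline N}.
$$
Subtract $t^2T_{\overline N}$ and multiply by $1+t^2+t^4+\cdots$, which has nonnegative coefficients. The result is $T_{\overline N}\preceq T_N/(1-t)$. Using this for $i=1,\dots,r$ gives $T_\Omega\preceq T_E/(1-t)^r$.

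*The equality.* Suppose $k'\supseteq k^{1/p}$. The image in $k'$ of any $c\in R$ has the form $d^p$ with $d\in k'$, and $1\otimes d^p=d\otimes1$ in $E$. Hence $A\to E$ takes values in the subfield $\Omega\otimes1$. Since $E$ is free of rank $p^r$ over this subfield, $T_E=p^r\,T_\Omega$.

This proves Theorem B, and with it Theorem A. ∎

## 4. Sharpness and complexity

The lower bound in Theorem B is attained whenever $k'\supseteq k^{1/p}$. For such $k'$ the two curvatures in Theorem A are equal. If $k$ is perfect, the two sequences of Betti numbers coincide.

The upper bound is also attained, for every $r$. Take $R=k=k'$ and $S=k^{1/p}$. Then $B=S$ is a field, so $b(t)=p^r$. As in (2),
$$
A\cong S[x_1,\dots,x_r]/(x_1^p,\dots,x_r^p).
$$
The nilpotent elements $x_i$ map to zero in the field $F_*S$, so $F_*S\cong k_A^{\,p^r}$ as an $A$-module. The minimal resolution of $k_A$ is a tensor product of $r$ periodic resolutions of rank one. Hence $a(t)=p^r/(1-t)^r$. For $r\ge1$ the two curvatures are $0$ and $1$, so the constant $1$ in Theorem A cannot be lowered.

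Theorem B also controls polynomial growth. The *complexity* $\operatorname{cx}$ of a module is the least integer $d\ge0$ for which its Betti numbers are $O(n^{d-1})$, or $\infty$ if there is none. Dividing a series by $1-t$ replaces its coefficients by their partial sums, which raises $d$ by at most one. Therefore
$$
\operatorname{cx}_B(F_*B)\le\operatorname{cx}_A(F_*S)\le\operatorname{cx}_B(F_*B)+r .
$$

## Appendix. Proof of (F3)

We use the standard argument behind the Auslander–Buchsbaum formula for complexes; compare Foxby and Iyengar [3].

Suppose $\bigoplus_{i>0}\operatorname{Tor}^R_i(M,F_*R)\neq0$, and localize at a prime that is minimal in the support of this module. Since $F_*$ commutes with localization, we may assume that the support is exactly the maximal ideal of $R$. Let $\kappa$ be the residue field and let $d=\operatorname{depth}R$.

Let $G$ be a bounded flat resolution of $M$. For every $R$-module $N$,
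$$
\operatorname{RHom}_R(\kappa,N\otimes_RG)
\simeq\operatorname{RHom}_R(\kappa,N)\otimes_RG
\simeq\operatorname{RHom}_R(\kappa,N)\otimes_\kappa(\kappa\otimes_RG).
$$
For the first isomorphism, resolve $\kappa$ by finite free modules. For the second, resolve $N$ by injectives, which represents $\operatorname{RHom}_R(\kappa,N)$ by a complex of $\kappa$-vector spaces. Taking cohomology gives
$$
\operatorname{Ext}^n_R(\kappa,N\otimes_RG)\cong
\bigoplus_{i-j=n}\operatorname{Ext}^i_R(\kappa,N)\otimes_\kappa\operatorname{Tor}^R_j(\kappa,M). \tag{4}
$$

Let $h>0$ be the top degree in which $F_*R\otimes_RG$ has nonzero homology. That homology module is supported at the maximal ideal, so its socle is nonzero. This socle is $\operatorname{Ext}_R^{-h}(\kappa,F_*R\otimes_RG)$. By (4), there are $i<j$ with
$$
\operatorname{Ext}^i_R(\kappa,F_*R)\ne0\quad\text{and}\quad\operatorname{Tor}_j^R(\kappa,M)\neq0 .
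$$
The $p$-th powers of an $R$-regular sequence form an $R$-regular sequence, so $\operatorname{depth}_RF_*R\ge d$. Hence $d\le i<j$.

Now (4) with $N=R$ gives $\operatorname{Ext}_R^{d-j}(\kappa,M)\ne0$. This is impossible, because $M$ is a module and $d-j<0$. ∎
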